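\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\title[Doubly connected V-states]{A short construction of doubly connected V-states
for the generalized SQG equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de la Hoz, Hassainia and Hmidi on the bifurcation of doubly
connected V-states from an annulus, for the generalized SQG equations with $\alpha\in[0,1)$. We obtain
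the same angular velocities under the same explicit condition on the symmetry. Rotation invariance
puts the boundary equations in a form that is linearized without differentiating the kernel, and the
binomial series makes them analytic on a Wiener algebra. As a by-product, the branches and the
boundaries are real analytic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the generalized surface quasi-geostrophic (gSQG) equation for a scalar $\theta$ on
$\RR^2=\CC$,
\begin{equation}\label{gsqg}
\left\{\begin{array}{l}
\partial_t\theta+u\cdot\nabla\theta=0,\\[2pt]
u=-\nabla^\perp(-\Delta)^{-1+\frac\alpha2}\theta=-\nabla^\perp(K*\theta).
\end{array}\right.
\end{equation}
Here $\nabla^\perp=(-\partial_2,\partial_1)$, $\alpha\in[0,1)$, and
\[
K(x)=\frac{C_\alpha}{2\pi|x|^{\alpha}}\quad\text{if }\alpha>0,\qquad
K(x)=-\frac{\log|x|}{2\pi}\quad\text{if }\alpha=0,\qquad
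C_\alpha\triangleq\frac{\Gamma(\frac\alpha2)}{2^{1-\alpha}\Gamma(1-\frac\alpha2)}.
\]
This family, introduced in \cite{CFMR}, joins the Euler equations ($\alpha=0$) to the SQG equation
($\alpha=1$). A bounded domain $D$ is a \emph{V-state} with angular velocity $\Omega$ if the
characteristic function of $e^{i\Omega t}D$ is a weak solution of \eqref{gsqg}. It is called
$m$-fold if $e^{2\pi i/m}D=D$.

For the Euler equations, $m$-fold V-states near the disc were computed by Deem and Zabusky \cite{DZ}
and constructed by Burbea \cite{Bur}; see also \cite{HMV}. The construction was extended to
$\alpha\in(0,1)$ by Hassainia and Hmidi \cite{HH}, and to $\alpha\in[1,2)$ by Castro, C\'ordoba and
G\'omez-Serrano \cite{CCG1}. Recent accounts of the subject are \cite{Gar,Hmi}. V-states with one
hole, bifurcating from an annulus, were found by de la Hoz, Hmidi, Mateu and Verdera \cite{HHMV} for
$\alpha=0$, by de la Hoz, Hassainia and Hmidi \cite{HHH} for $\alpha\in(0,1)$, and by Renault
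\cite{Ren} for $\alpha=1$.

Our subject is the theorem of \cite{HHH}. Its original proof applies the Crandall--Rabinowitz theorem
to conformal maps in H\"older spaces, and it has three long parts. The differentiability of the
functional requires singular integral estimates, partly taken from \cite{HH}. The linearized operator
is computed through contiguous relations between hypergeometric functions. Its range is identified
through asymptotic expansions of the multipliers. A second proof, which covers a large class of
kernels, is due to Hmidi, Xue and Xue \cite{HXX2}, and it is the work closest to ours. It uses polar
coordinates, in which the multipliers are Fourier coefficients of the kernel. It still needs the
H\"older estimates of \cite{HXX1} for the differentiability, and a Mikhlin-type theorem for the range.
The proof below needs none of these estimates, relations or multiplier theorems.

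To state the result, let $J_n$ be the Bessel function of the first kind. For $n\geq1$, $t\in(0,1]$
and $b\in(0,1)$, put
\[
\Lambda_n(t)\triangleq\frac1t\int_0^\infty J_n(t\xi)J_n(\xi)\frac{d\xi}{\xi^{1-\alpha}},\qquad
\Theta_n\triangleq\Lambda_1(1)-\Lambda_n(1),
\]
and
\begin{align*}
E_n&\triangleq(1+b^{-\alpha})\Theta_n-(1+b^2)\Lambda_1(b)-2b\Lambda_n(b),\\
\Delta_n&\triangleq\big[(1+b^{-\alpha})\Theta_n-(1+b^2)\Lambda_1(b)\big]^2-4b^2\Lambda_n^2(b).
\end{align*}
To a pair $h=(h_1,h_2)$ of small real $2\pi$-periodic functions we associate the doubly connected
domain
\[
D_h\triangleq\big\{\rho e^{i\sigma}:\ b+h_2(\sigma)<\rho<1+h_1(\sigma)\big\}.
\]
We shall take $h$ in a Banach space $X_m$ of pairs of even, $2\pi/m$-periodic, real analytic
functions. This space is defined in Section \ref{sec:spaces} and embeds continuously in every $C^k$.

\begin{theorem}\label{main}
Let $\alpha\in[0,1)$ and $b\in(0,1)$. There is a smallest integer $N$ with $E_N\geq0$. It satisfies
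$N\geq2$, and $E_m>0$ for all $m>N$. Whenever $E_m>0$, two curves of $m$-fold doubly connected
V-states bifurcate from the annulus $\{b<|z|<1\}$, at the distinct angular velocities
\[
\Omega_m^\pm\triangleq\frac{1-b^2}{2}\Lambda_1(b)+\frac{1-b^{-\alpha}}{2}\Theta_m
\pm\frac12\sqrt{\Delta_m}.
\]
More precisely, for each sign there are $\delta>0$, a vector $v^\pm\in\RR^2$ with nonzero entries,
and a real analytic curve $s\in(-\delta,\delta)\mapsto(\Omega(s),h(s))\in\RR\times X_m$ such that
\[
\Omega(0)=\Omega_m^\pm,\qquad h(s)=s\,v^\pm\cos m\sigma+O(s^2),
\]
and $D_{h(s)}$ is a V-state with angular velocity $\Omega(s)$. For $s\neq0$, neither component of its
boundary is a circle.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The threshold $N$ and the velocities $\Omega_m^\pm$ are exactly those of \cite{HHH}. Along our
curves the mean radii are kept equal to $1$ and $b$, whereas \cite{HHH} fixes the leading
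coefficients of the conformal maps.
\item The boundaries obtained in \cite{HHH} are of class $C^{2-\alpha}$, and higher regularity is
anticipated there. Ours are real analytic, simply through the choice of $X_m$. Other spaces of
analytic functions were used for related patches in \cite{CCG2,Ren,Gom}.
\end{enumerate}
\end{remarks}

Let us outline the proof. We start from the polar formulation, as in \cite{HXX1,HXX2}. One integration
by parts against a rigid motion gives boundary equations in which every term has a factor $h_1'$ or
$h_2'$. The linearized operator is therefore obtained by setting $h=0$ in the coefficients of these
factors. Next, a chord of $\partial D_h$ equals the corresponding chord of the annulus times $1-Th$,
where $T$ is linear and bounded, uniformly in the chord. The binomial series then expands the
functional as a power series in a Banach algebra. The norm of this algebra is a weighted sum of
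Fourier coefficients, so inverting the linearized operator on the high modes only requires a uniform
bound for the inverses of some $2\times2$ matrices. This bound comes from the monotonicity of their
determinants.

Several of these devices are borrowed. Expanding a contour equation in the Wiener algebra is a method
from the Muskat problem \cite{CCGS}; see \cite{GMS} for closed curves. Analytic dependence of the
V-state functional on the boundary was exploited for $\alpha=0$ in \cite{HMW}. The last step, which
divides the equation by the amplitude, is the argument of Crandall and Rabinowitz \cite{CR}. Beyond
elementary analysis, we quote only the implicit function theorem and classical facts on Bessel
functions. The latter serve only to express the result in terms of $\Lambda_n$.

Section \ref{sec:eq} derives the boundary equations and Section \ref{sec:tools} collects the tools.
The functional is expanded in Section \ref{sec:reg}, its linear part is studied in Section
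\ref{sec:spec}, and Theorem \ref{main} is proved in Section \ref{sec:bif}.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item The letter $C$ stands for positive constants depending only on $\alpha$ and $b$.
\item We set $(b_1,b_2)=(1,b)$ and $(\varepsilon_1,\varepsilon_2)=(1,-1)$. The indices $j,k$ belong
to $\{1,2\}$.
\item Translations are written $\tau_\eta f(\sigma)=f(\sigma+\eta)$, and
$x\cdot y=\operatorname{Re}(\overline xy)$ for $x,y\in\CC$.
\end{itemize}

\section{Boundary equations}\label{sec:eq}

Let $h$ be of class $C^1$, set $R_j=b_j+h_j$, and assume $0<R_2<R_1$. The boundary of $D=D_h$ consists
of the two curves $z_j(\sigma)=R_j(\sigma)e^{i\sigma}$. Since $\alpha<1$, the gradient $\nabla K$ is
locally integrable, so $\psi\triangleq K*\chi_D$ is of class $C^1$. In the frame rotating with angular
velocity $\Omega$, the velocity of the fluid is $-\nabla^\perp\Psi$, where
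\[
\Psi(x)\triangleq\psi(x)+\tfrac12\Omega|x|^2.
\]
Thus $D$ is a V-state with angular velocity $\Omega$ exactly when
$\operatorname{div}(\chi_D\nabla^\perp\Psi)=0$, that is, when $\nabla^\perp\Psi$ is tangent to
$\partial D$. This reads $F(\Omega,h)=0$, where $F=(F_1,F_2)$ and
\begin{equation}\label{defF}
F_j(\Omega,h)(\sigma)\triangleq\frac1{b_j}\,\frac{d}{d\sigma}\Psi\big(z_j(\sigma)\big).
\end{equation}

\begin{lemma}\label{lem:form}
We have
\begin{equation}\label{form}
b_jF_j(\Omega,h)=\Omega R_jh_j'+\sum_{k=1}^2\varepsilon_k\int_{-\pi}^{\pi}
K\big(R_j-e^{i\eta}\tau_\eta R_k\big)\,Q_{jk}(\eta,h)\,d\eta,
\end{equation}
where
\[
Q_{jk}(\eta,h)\triangleq\tau_\eta(R_kh_k')
-h_j'\,\big(\cos\eta\;\tau_\eta R_k+\sin\eta\;\tau_\eta h_k'\big).
\]
\end{lemma}

\begin{proof}
The term $\frac12\Omega|x|^2$ gives $\Omega R_jh_j'$. To treat $\psi$, fix $\sigma$, put
$x=z_j(\sigma)$, and consider the vector field
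\[
W(y)=h_j'(\sigma)e^{i\sigma}+iy.
\]
It is divergence free and $W(x)=z_j'(\sigma)$. Since $K$ is radial, $W(x)-W(y)=i(x-y)$ is orthogonal
to $(\nabla K)(x-y)$. Hence, with $\mathbf n$ the outer normal,
\[
\frac{d}{d\sigma}\psi\big(z_j(\sigma)\big)=W(x)\cdot\nabla\psi(x)
=\int_DW(y)\cdot(\nabla K)(x-y)\,dy
=-\int_{\partial D}K(x-y)\,W(y)\cdot\mathbf n\,d\ell(y).
\]
To justify the divergence theorem, remove a disc of radius $r$ about $x$. The extra boundary term is
$O(r|K(r)|)$, which tends to $0$ with $r$. Finally, at $y=z_k(\sigma+\eta)$ we have
\[
x-y=e^{i\sigma}\big(R_j-e^{i\eta}\tau_\eta R_k\big),\qquad
\mathbf n\,d\ell=\varepsilon_k\,e^{i(\sigma+\eta)}\,\tau_\eta(R_k-ih_k')\,d\eta,
\]
and the second formula gives $-W(y)\cdot\mathbf n\,d\ell=\varepsilon_kQ_{jk}(\eta,h)\,d\eta$.
\end{proof}

This identity is the infinitesimal form of rotation invariance. It says that the $\sigma$-derivative
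of $\Psi(z_j)$ is its variation in the direction $h'$; compare the formula for the variation in
\cite[Section 2.2]{HXX1}. We use it here as the equation itself.

\section{Tools}\label{sec:tools}

\subsection{Functional spaces}\label{sec:spaces}

Let $\cA$ be the weighted Wiener algebra of complex-valued functions
\[
f(\sigma)=\sum_{n\in\ZZ}f_ne^{in\sigma},\qquad\|f\|\triangleq\sum_{n\in\ZZ}2^{|n|}|f_n|<\infty,
\]
regarded as a real Banach space. Its elements extend holomorphically to the strip
$|\operatorname{Im}\sigma|<\log2$. It follows at once from the definition that
\[
\|fg\|\leq\|f\|\,\|g\|,\qquad\|f\|_{L^\infty}\leq\|f\|=\|\overline f\|=\|\tau_\eta f\|,
\]
and that $\eta\mapsto\tau_\eta f$ is continuous. We give $\RR^2$ the $\ell^1$ norm $|\cdot|_1$, and
for $m\geq1$ we define
\begin{align*}
X_m&\triangleq\Big\{h=\sum_{n\in m\NN^*}v_n\cos n\sigma:\ v_n\in\RR^2,\quad
\|h\|_X\triangleq\sum_n n\,2^n|v_n|_1<\infty\Big\},\\
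Y_m&\triangleq\Big\{g=\sum_{n\in m\NN^*}v_n\sin n\sigma:\ v_n\in\RR^2,\quad
\|g\|_Y\triangleq\sum_n 2^n|v_n|_1<\infty\Big\}.
\end{align*}
Then $\|h\|_X=\|h_1'\|+\|h_2'\|\geq\|h_1\|+\|h_2\|$, and $Y_m$ is the closed subspace of
$\cA\times\cA$ formed by the real, odd, $2\pi/m$-periodic pairs.

\subsection{The implicit function theorem}

A map $P$ between real Banach spaces is a homogeneous polynomial of degree $l$ and norm at most $M$
if it is the restriction to the diagonal of an $l$-linear map of norm at most $M$. A map is
\emph{analytic} at $x_0$ if, near $x_0$, it is the sum of a series $\sum_lP_l(x-x_0)$ of homogeneous
polynomials of degree $l$ whose norms grow at most geometrically. We use the following standard
result; see \cite[Section 4.5]{BT}.

\begin{theorem}\label{ift}
Let $X,Y$ be Banach spaces and let $G$ be a $Y$-valued map which is analytic at
$(0,x_0)\in\RR\times X$. Suppose that $G(0,x_0)=0$ and that $\partial_xG(0,x_0):X\to Y$ is an
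isomorphism. Then there is an analytic curve $s\mapsto x(s)$, defined near $0$, such that $x(0)=x_0$
and $G(s,x(s))=0$.
\end{theorem}

\subsection{Basic integrals}

Write $(1-\zeta)^{-\alpha/2}=\sum_{p\geq0}c_p\zeta^p$. Then $c_0=1$ and
$c_{p+1}=\frac{p+\alpha/2}{p+1}c_p$, so $0\leq c_p\leq1$. For $\zeta\in\CC$ with $|\zeta|<1$,
\begin{equation}\label{binom}
|1-\zeta|^{-\alpha}=\sum_{p,q\geq0}c_pc_q\,\zeta^p\,\overline\zeta^{\,q},\qquad
-\log|1-\zeta|=\sum_{p\geq1}\frac{\zeta^p+\overline\zeta^{\,p}}{2p}.
\end{equation}
We also recall a case of the Weber--Schafheitlin formula \cite[\S13.4, p.~401]{Wat}, with the
hypergeometric series written out. For $n\geq1$, $\alpha\in[0,1)$ and $0<t<1$,
\begin{equation}\label{WS}
\int_0^\infty J_n(t\xi)J_n(\xi)\frac{d\xi}{\xi^{1-\alpha}}=\sum_{p\geq0}c_p\,\gamma_{n+p}\,t^{n+2p},
\qquad\gamma_l\triangleq\frac{\Gamma(l+\frac\alpha2)}{2^{1-\alpha}\,\Gamma(1-\frac\alpha2)\,l!}.
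\end{equation}

\begin{lemma}\label{lem:int}
For $n\geq1$ and $0<t\leq1$,
\begin{equation}\label{coef}
\int_{-\pi}^\pi K(1-te^{i\eta})\cos n\eta\,d\eta=\sum_{p\geq0}c_p\,\gamma_{n+p}\,t^{n+2p}
=t\Lambda_n(t).
\end{equation}
Moreover, $\Lambda_n(t)$ is positive, nondecreasing in $t$, and strictly decreasing in $n$ with
limit $0$.
\end{lemma}

\begin{proof}
Note that $\gamma_l=C_\alpha c_l$ if $\alpha>0$. If $\alpha=0$, then $\gamma_l=\frac1{2l}$ and $c_p=0$
for $p\geq1$. So for $t<1$ the first equality follows from \eqref{binom} with $\zeta=te^{i\eta}$, and
the second is \eqref{WS}. Now let $t\uparrow1$. The series converges monotonically. The two integrals
converge by domination, because $\sqrt t\,|1-e^{i\eta}|\leq|1-te^{i\eta}|\leq2$,
$J_n(\xi)=O(\min\{\xi,\xi^{-1/2}\})$ and $\alpha<1$. This proves \eqref{coef} for $t=1$.

Positivity and monotonicity are read from the series, since $\gamma_l>0$ and
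$\gamma_{l+1}/\gamma_l=\frac{l+\alpha/2}{l+1}<1$. The limit is $0$ by the Riemann--Lebesgue lemma.
\end{proof}

\section{Regularity of the nonlinear functional}\label{sec:reg}

The part of $F$ that involves $\Omega$ is $\Omega(h'+B(h))$, where
$B(h)\triangleq(h_1h_1',\,h_2h_2'/b)$ is a bounded quadratic map from $X_m$ to $Y_m$. The remaining
part is a power series.

\begin{proposition}\label{prop:reg}
There are homogeneous polynomials $P_l:X_m\to Y_m$, of degree $l$ and norm at most $C^l$, such that
for all $\Omega\in\RR$ and all sufficiently small $h\in X_m$,
\begin{equation}\label{series}
F(\Omega,h)=\Omega\big(h'+B(h)\big)+\sum_{l\geq1}P_l(h).
\end{equation}
The linear part $L_\Omega h\triangleq\Omega h'+P_1(h)$ is given by
\begin{equation}\label{lin}
(L_\Omega h)_j=\Omega h_j'+\sum_{k=1}^2\varepsilon_k\frac{b_k}{b_j}\int_{-\pi}^\pi
K(b_j-b_ke^{i\eta})\big(\tau_\eta h_k'-h_j'\cos\eta\big)\,d\eta.
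\end{equation}
\end{proposition}

\begin{proof}
Fix $j,k$. For $0<|\eta|\leq\pi$ put $d_\eta=b_j-b_ke^{i\eta}$, and factor
\[
R_j-e^{i\eta}\tau_\eta R_k=d_\eta\,(1-T_\eta h),\qquad
T_\eta h\triangleq\frac{e^{i\eta}\tau_\eta h_k-h_j}{d_\eta}.
\]
If $j\neq k$, then $|d_\eta|\geq1-b$. If $j=k$, then $T_\eta$ multiplies the $n$-th Fourier
coefficient of $h_j$, where $n\neq0$, by a number of modulus
\[
\frac1{b_j}\left|\frac{e^{i(n+1)\eta}-1}{e^{i\eta}-1}\right|\leq\frac{|n+1|}{b}\leq\frac{2|n|}{b}.
\]
In both cases, uniformly in $\eta$,
\begin{equation}\label{T}
\|T_\eta h\|\leq C\|h\|_X.
\end{equation}

Next, $K(d_\eta(1-\zeta))$ equals $K(d_\eta)|1-\zeta|^{-\alpha}$ if $\alpha>0$, and
$K(d_\eta)-\frac1{2\pi}\log|1-\zeta|$ if $\alpha=0$. So \eqref{binom} gives, for $|\zeta|<1$,
\[
K\big(d_\eta(1-\zeta)\big)=\sum_{p,q\geq0}a_{pq}(\eta)\,\zeta^p\,\overline\zeta^{\,q},\qquad
a_{00}(\eta)=K(d_\eta),\qquad|a_{pq}(\eta)|\leq1+|K(d_\eta)|.
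\]
The last bound is integrable in $\eta$ because $\alpha<1$. For small $h$, the integral in \eqref{form}
is therefore equal to
\begin{equation}\label{terms}
\sum_{p,q\geq0}\int_{-\pi}^\pi a_{pq}(\eta)\,(T_\eta h)^p\,\big(\overline{T_\eta h}\big)^q\,
Q_{jk}(\eta,h)\,d\eta.
\end{equation}
The integrands are continuous in $\eta\neq0$ with values in $\cA$. The factor $Q_{jk}(\eta,h)$ is the
sum of the linear term $b_k(\tau_\eta h_k'-h_j'\cos\eta)$ and a quadratic term, both of norm at most
$C$ from $X_m$ to $\cA$. By \eqref{T} and the algebra property, the $(p,q)$ term of \eqref{terms} is
thus the sum of two homogeneous polynomials from $X_m$ to $\cA$, of degrees $p+q+1$ and $p+q+2$ and of
norm at most $C^{p+q+1}$. Fewer than $2l$ of all these polynomials have degree $l$. Grouping them by
degree gives \eqref{series} in $\cA\times\cA$. Degree one occurs only for $p=q=0$, which gives
\eqref{lin}.

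It remains to see that the values lie in $Y_m$. The domain $D_h$, and hence $\Psi$, is invariant under
complex conjugation and under the rotation of angle $2\pi/m$. So $\Psi(z_j(\sigma))$ is real, even and
$2\pi/m$-periodic. By \eqref{defF}, $F$ takes its values in the closed subspace $Y_m$, and therefore
so do its Taylor coefficients.
\end{proof}

\section{Spectral study}\label{sec:spec}

\subsection{Linearized operator}

The operator $L_\Omega$ acts on each Fourier mode by a matrix. Up to a factor $b$ in the second row,
it is the matrix found in \cite{HHH}.

\begin{lemma}\label{lem:mult}
For $n\in m\NN^*$ and $v\in\RR^2$,
\[
L_\Omega(v\cos n\sigma)=-n\,(\Omega-A_n)v\,\sin n\sigma,
\]
where, for every $n\geq1$,
\[
A_n\triangleq\begin{pmatrix}\mu_n&b^2\Lambda_n(b)\\-\Lambda_n(b)&\nu_n\end{pmatrix},\qquad
\mu_n\triangleq\Theta_n-b^2\Lambda_1(b),\qquad\nu_n\triangleq\Lambda_1(b)-b^{-\alpha}\Theta_n.
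\]
\end{lemma}

\begin{proof}
Let $\lambda_n^{jk}=\int_{-\pi}^\pi K(b_j-b_ke^{i\eta})\cos n\eta\,d\eta$. The kernel is even in
$\eta$, so by \eqref{lin} the $j$-th component of $L_\Omega(v\cos n\sigma)$ is $-n\sin n\sigma$ times
\[
\Omega v_j+\sum_{k=1}^2\varepsilon_k\frac{b_k}{b_j}\big(\lambda_n^{jk}v_k-\lambda_1^{jk}v_j\big).
\]
Now $|b-e^{i\eta}|=|1-be^{i\eta}|$, and $K(bx)-b^{-\alpha}K(x)$ is constant. Hence \eqref{coef} gives,
for $n\geq1$,
\[
\lambda_n^{11}=\Lambda_n(1),\qquad\lambda_n^{12}=\lambda_n^{21}=b\Lambda_n(b),\qquad
\lambda_n^{22}=b^{-\alpha}\Lambda_n(1).
\]
Substituting, we obtain $(\Omega-\mu_n)v_1-b^2\Lambda_n(b)v_2$ for $j=1$ and
$\Lambda_n(b)v_1+(\Omega-\nu_n)v_2$ for $j=2$.
\end{proof}

\subsection{Monotonicity of the determinants}

By Lemma \ref{lem:int}, the sequence $\mu_n$ is strictly increasing, the sequences $\nu_n$ and
$\Lambda_n(b)$ are strictly decreasing, and all three are bounded. Part (1) below is proved as in
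\cite{HHH}. For part (3) we fix $\Omega$ and follow the determinant as $n$ grows, instead of following
its roots.

\begin{proposition}\label{prop:spec}\leavevmode
\begin{enumerate}
\item The sequence $E_n$ is strictly increasing, with $E_1<0<\lim_{n\to\infty}E_n$.
\item If $E_m>0$, then $A_m$ has the two distinct real eigenvalues $\Omega_m^\pm$. The corresponding
eigenvectors $v^\pm$ have nonzero entries.
\item If $E_m>0$, then the matrices $\Omega_m^\pm-A_n$, $n>m$, are invertible, and their inverses are
bounded uniformly in $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf(1)} The sequence $E_n=\mu_n-\nu_n-2b\Lambda_n(b)$ is strictly increasing. We have
$E_1=-(1+b)^2\Lambda_1(b)<0$ and
\[
\lim_{n\to\infty}E_n=(1+b^{-\alpha})\Lambda_1(1)-(1+b^2)\Lambda_1(b)
\geq(b^{-\alpha}-b^2)\Lambda_1(1)>0.
\]

{\bf(2)} The characteristic polynomial of $A_n$ is
\begin{equation}\label{det}
\det(\Omega-A_n)=b^2\Lambda_n^2(b)-(\mu_n-\Omega)(\Omega-\nu_n).
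\end{equation}
For $n=m$ its discriminant is $\Delta_m=E_m\big(E_m+4b\Lambda_m(b)\big)>0$, and its roots are
$\frac12(\mu_m+\nu_m\pm\sqrt{\Delta_m})=\Omega_m^\pm$. The off-diagonal entries of $A_m$ are nonzero,
so no eigenvector lies on a coordinate axis.

{\bf(3)} Let $\Omega=\Omega_m^\pm$. By \eqref{det}, $(\mu_m-\Omega)(\Omega-\nu_m)>0$. The sum of these
two factors is $\mu_m-\nu_m>E_m>0$, so both are positive. For $n\geq m$, the factors $\mu_n-\Omega$
and $\Omega-\nu_n$ are thus positive and increasing, while $\Lambda_n^2(b)$ is strictly decreasing.
Hence \eqref{det} is strictly decreasing in $n\geq m$, and
\[
\det(\Omega-A_n)\leq\det(\Omega-A_{m+1})<0\qquad\text{for all }n>m.
\]
Since the entries of $A_n$ are bounded, Cramer's rule finishes the proof.
\end{proof}

\section{Bifurcation at simple eigenvalues}\label{sec:bif}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions on $N$ follow from Proposition \ref{prop:spec}(1). Let $E_m>0$, so that $m\geq2$, and
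fix a sign. Put $h_*=v^\pm\cos m\sigma$, and let $Z$ be the closed subspace of $X_m$ formed by the
functions
\[
w=\kappa\,v^\mp\cos m\sigma+\sum_{n\in m\NN^*,\,n>m}w_n\cos n\sigma,\qquad
\kappa\in\RR,\quad w_n\in\RR^2.
\]
We look for solutions of the form $h=s(h_*+w)$ with $w\in Z$. By \eqref{series},
$F(\Omega,h)=s\,G(s,\Omega,w)$, where
\[
G(s,\Omega,w)\triangleq L_\Omega(h_*+w)+s\,\Omega\,B(h_*+w)+\sum_{l\geq2}s^{l-1}P_l(h_*+w).
\]
Since $\sum_l|s|^{l-1}C^l(\|h_*\|_X+1)^l$ converges for small $s$, the $Y_m$-valued map $G$ is
analytic at $(0,\Omega_m^\pm,0)$. By Lemma \ref{lem:mult} it vanishes at this point, and its
derivative there with respect to $(\Omega,w)$ sends $(\omega,w)\in\RR\times Z$ to
\begin{align*}
\omega h_*'+L_{\Omega_m^\pm}w
={}&-m\Big(\omega\,v^\pm+\kappa\,(\Omega_m^\pm-\Omega_m^\mp)\,v^\mp\Big)\sin m\sigma\\
&-\sum_{n\in m\NN^*,\,n>m}n\,(\Omega_m^\pm-A_n)w_n\,\sin n\sigma.
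\end{align*}
On the mode $m$ this map is bijective, because $(v^+,v^-)$ is a basis of $\RR^2$ and
$\Omega_m^+\neq\Omega_m^-$. On a mode $n>m$, a prescribed coefficient $g_n$ of $\sin n\sigma$
determines $w_n$ uniquely, and Proposition \ref{prop:spec}(3) gives $n|w_n|_1\leq M|g_n|_1$ with $M$
independent of $n$. Multiplying by $2^n$ and summing, we see that the derivative is an isomorphism
from $\RR\times Z$ onto $Y_m$.

Theorem \ref{ift} now provides an analytic curve $(\Omega(s),w(s))$ of zeros of $G$, starting from
$(\Omega_m^\pm,0)$. Set $h(s)=s(h_*+w(s))$. For small $s$ we have $0<R_2<R_1$ and
$F(\Omega(s),h(s))=0$. By Section \ref{sec:eq}, $D_{h(s)}$ is an $m$-fold doubly connected V-state
with angular velocity $\Omega(s)$.

Finally, the coefficient of $\cos m\sigma$ in $h(s)$ is $s\,v^\pm+s\,\kappa(s)\,v^\mp$, with
$\kappa(0)=0$. So the curve is injective, and for small $s\neq0$ neither $R_1$ nor $R_2$ is constant.
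A circle invariant under the rotation of angle $2\pi/m$ is centered at the origin. Hence neither
component of the boundary is a circle.
\end{proof}

\end{document}
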